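\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, latexsym}
\usepackage{hyperref}

\title{Simple Connectivity at Infinity and Splittings over Two-Ended Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{12pt}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\Sh}{\operatorname{Sh}}

\begin{document}
\maketitle

\begin{abstract}
Mihalik showed that a finitely presented group is simply connected at infinity if it has a free abelian subgroup of rank $\geq 3$ such that the letters of each relator commute with one basis element and each generator commutes with two. We drop the conditions on the rank and on the generators, weaken the condition on the relators, and obtain a characterization: such a group is simply connected at infinity if and only if it is not virtually $\Z^2$ and does not split over a two-ended subgroup. The same holds for finitely presented groups with a simply connected complex of commuting elements of infinite order. We also extend Mihalik's criterion to $n$-connectivity at infinity for every $n$, with optimal ranks. The results apply to handlebody groups, Steinberg groups and Thompson-like groups of homeomorphisms.
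\end{abstract}

\section{Introduction}
Simple connectivity at infinity distinguishes Euclidean space among the contractible open manifolds of high dimension \cite{St62}. For a finitely presented group $G$ it implies $H^2(G,\Z G)=0$, and the aspherical manifolds of M. Davis \cite{Dav83} show that the converse fails. Sufficient conditions usually ask for subgroups in a special position. B. Jackson \cite{J82} used normal subgroups, G. Conner and M. Mihalik \cite{CM14} used commensurated subgroups, and K. Brown and J. Meier \cite{BM00} used the cell stabilizers of an action on a complex.

Recently Mihalik [Theorem 1.1, \cite{Mih26}] found a condition that can be read from a finite presentation $\langle S:R\rangle$. Let $T$ be a basis of a free abelian subgroup of rank $\geq 3$. He proved that the group is simply connected at infinity provided that

\medskip
\noindent (1) for each $r\in R$ some $t_r\in T$ commutes with all letters of $r$, and

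\noindent (2) each letter of $r$ also commutes with a second element of $T$.
\medskip

Condition (2) cannot simply be deleted, since $\Z^3\ast_{\Z}\Z^3$ satisfies (1) and is not simply connected at infinity. Our Main Theorem identifies exactly what can go wrong without it.

\begin{theorem}\label{Main}
Let $\langle S:R\rangle$ be a finite presentation of $G$ in which every generator occurs in a relator, and let $A$ be an infinite virtually polycyclic subgroup of $G$. Suppose that for each relator $r=s_1\cdots s_k$,
$$\bigcap_{j=0}^k (s_1\cdots s_j)A(s_1\cdots s_j)^{-1}\ \hbox{ is infinite.}\eqno(\ast)$$
Then the following are equivalent.

\noindent (a) $G$ is simply connected at infinity.

\noindent (b) $H^2(G,\Z G)=0$.

\noindent (c) $G$ is not virtually $\Z^2$ and does not split over a two-ended subgroup.
\end{theorem}

Condition (1) implies $(\ast)$, because $t_r$ lies in the intersection. So does the existence of an infinite subgroup of $A$ commensurated by the letters of $r$. A generator occurring in no relator only contributes a free factor. Condition $(\ast)$ cannot be waived for even one relator (Example \ref{Sharp}). The exception in (c) is needed for the Euclidean triangle groups, which do not split.

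Theorem \ref{Main} follows from a statement that involves neither a presentation nor a single subgroup $A$. By a {\it class} we mean a commensurability class of infinite subgroups of $G$. We write $\alpha\leq\beta$ if a member of $\alpha$ is contained in a member of $\beta$, and $G$ acts on classes by conjugation. A subgroup is {\it tame} if it is two-ended, or virtually $\Z^2$, or finitely generated, one-ended and contained in a finitely presented subgroup that is simply connected at infinity. A class is tame if it has a tame member. All infinite virtually polycyclic subgroups are tame.

\begin{theorem}\label{Poset}
Suppose the finitely presented group $G$ acts on a simply connected poset $P$, and there is an equivariant order preserving map $a$ from $P$ to the tame classes of $G$. Then $G$ has one or two ends, and conditions (a), (b) and (c) are equivalent.
\end{theorem}

Nothing is assumed about the stabilizers or the quotient of $P$. For instance, take a conjugation invariant set of elements of infinite order, and form the simplicial complex of its finite commuting subsets. If this complex is simply connected, the theorem applies to its poset of simplices. When $P$ is a point labeled by a two-ended class, the theorem is essentially contained in \cite{CM14}. In general, (b) $\Rightarrow$ (c) is a result of Mihalik and S. Shepherd \cite{MS}, and our contribution is (c) $\Rightarrow$ (a).

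In higher degrees we prove a sufficient condition. The {\it carrier} of a cell is the smallest subcomplex containing it.

\begin{theorem}\label{Higher}
Let $n\geq 0$ and let $G$ be a group of type $F_{n+1}$ acting on an $n$-connected CW-complex $X$ by permuting cells. Suppose that a class $a(\sigma)$ is assigned equivariantly to each cell $\sigma$ of dimension $\leq n+1$, so that

\noindent (i) $a(\tau)\leq a(\sigma)$ whenever $\sigma$ lies in the carrier of $\tau$, and

\noindent (ii) the groups in $a(\sigma)$ are $(n-\dim\sigma)$-connected at infinity.

\noindent Then $G$ is $n$-connected at infinity.
\end{theorem}

If $a(\sigma)$ is the class of the stabilizer of $\sigma$, this is a criterion of the kind found by Brown and Meier \cite{BM00}. Here $a(\sigma)$ need not fix $\sigma$, and the action may be free. The cohomological half of the proof is close in spirit to the vanishing theorem for $L^2$-cohomology of U. Bader, A. Furman and R. Sauer \cite{BFS14}. Mihalik's theorem is the case $n=1$ of the next result.

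\begin{corollary}\label{Ranks}
Let $K$ be a $K(G,1)$ with one vertex and finite $(n+1)$-skeleton, and let $T$ be a finite basis of a free abelian subgroup of $G$. Suppose that for each $p$-cell with $p\leq n+1$, at least $n+2-p$ elements of $T$ commute with all edges of its carrier. Then $G$ is $n$-connected at infinity. For every $n\geq0$ and $0\leq p\leq n+1$, this becomes false if the bound is lowered by one for a single $p$-cell.
\end{corollary}

We give three applications.

\begin{corollary}\label{Apps}
1) The mapping class group of a handlebody of genus $g\geq 2$ is $(4g-7)$-connected at infinity and is not $(4g-6)$-connected at infinity.

2) If $\mathcal R$ is a finitely presented ring of characteristic zero and $n\geq 4$, then the Steinberg group $St_n(\mathcal R)$ is simply connected at infinity.

3) Let $G$ be a group of homeomorphisms of a non-empty Hausdorff space in which every non-empty open set supports an element of $G$ of infinite order. If $G$ has type $F_{n+1}$, then $G$ is $n$-connected at infinity.
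\end{corollary}

The proof of 1) also recovers, without any presentation, the result of \cite{Mih26} on mapping class groups of closed surfaces. Special cases of 3) were known, among them Thompson's group $F$ \cite{BG84} and the Lodha--Moore groups \cite{Z16}.

In \S\ref{Defs} we list the results we quote and translate simple connectivity at infinity into a lifting problem. The principal lemmas are in \S\ref{PL}. The proof of Theorems \ref{Main} and \ref{Poset} is outlined in \S\ref{Out} and given in \S\ref{PMT}. Theorem \ref{Higher} and Corollary \ref{Ranks} are proved in \S\ref{HC}, and Corollary \ref{Apps} in \S\ref{AP}.

\section{Connectivity at Infinity and Wreath-like Extensions}\label{Defs}
A finitely presented group is {\it simply connected at infinity} if for each compact set $C$ in its Cayley 2-complex there is a compact set $D$ such that loops outside $D$ contract outside $C$. Let $H$ have type $F_{k+1}$, and let $Y$ be the $(k+1)$-skeleton of the universal cover of a $K(H,1)$ with finite $(k+1)$-skeleton. We call $H$ {\it $k$-connected at infinity} if $H$ is infinite and for each compact $C\subset Y$ there is a compact $D$ such that $j$-spheres in $Y-D$ contract in $Y-C$ for $0\leq j\leq k$.

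For $k=-1,0,1$ this means, respectively: infinite; one-ended; one-ended and simply connected at infinity. These properties depend only on the commensurability class. A virtually polycyclic group of Hirsch length $h\geq1$ is $(h-2)$-connected at infinity, since a subgroup of finite index acts freely and cocompactly on $\mathbb R^h$.

For an abelian group $V$ and $q\leq k+1$, the group $H^q(H,\Z H\otimes V)$ is the direct limit over $C$ of the groups $\tilde H^{q-1}(Y-C;V)$ (see Chapter 13 of \cite{G}). By universal coefficients, these limits all vanish for all $V$ exactly when $\{\tilde H_j(Y-C)\}$ is pro-trivial for $j\leq k$. The Proper Hurewicz Theorem [Theorem 17.1.6, \cite{G}] therefore takes the following form.

\begin{theorem}\label{Hur}
A group $H$ of type $F_{k+1}$ is $k$-connected at infinity if and only if $H^q(H,\Z H\otimes V)=0$ for all $q\leq k+1$ and all abelian groups $V$, and, when $k\geq 1$, $H$ is simply connected at infinity.
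\end{theorem}

Splittings are always non-trivial. We write $e(G,J)$ for the number of ends of the quotient of a Cayley graph of $G$ by the subgroup $J$.

\begin{theorem}[Algebraic Annulus Theorem, \cite{DS00}]\label{Ann}
Let $G$ be finitely generated and one-ended, with a two-ended subgroup $J$ such that $e(G,J)\geq 2$. Then $G$ splits over a two-ended subgroup or is virtually the fundamental group of a closed orientable surface of positive genus.
\end{theorem}

\begin{theorem}[Corollary 1.6, \cite{MS}]\label{MSh}
If a finitely presented one-ended group $G$ splits over a virtually free group, then $H^2(G,\Z G)\neq 0$.
\end{theorem}

Topological terms applied to a poset refer to its order complex. The {\it cell poset} of a CW-complex is its set of cells, with $\tau\leq\sigma$ if $\sigma$ lies in the carrier of $\tau$.

\begin{lemma}\label{Cell}
The cell poset $P$ of a simply connected complex $X$ is simply connected.
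\end{lemma}
\begin{proof}
By induction on skeleta, map $X$ to $P$ so that each closed cell $\tau$ goes into the cone $P_{\geq\tau}$. Carriers are connected, so $P$ is connected. Given an edge loop in $P$, choose a vertex in the carrier of each of its cells, and join consecutive choices by a path in the larger of the two carriers. The image of the resulting loop is homotopic to the given one. So $\pi_1(X)$ maps onto $\pi_1(P)$.
\end{proof}

Fix a countably infinite set $\Phi$. Let $W$ be the group of permutations $w$ of $G\times\Phi$ for which there is $\bar w\in G$ with $w(\{i\}\times\Phi)=\{\bar wi\}\times\Phi$ for all $i\in G$. Two permutations agree {\it over} $\Omega\subset G$ if they agree on $\Omega\times \Phi$. Let $B$ be the normal subgroup of those $w$ with $\bar w=1$ that are the identity over a cofinite set.

A {\it wreath-like extension} of $G$ is a subgroup $E\leq W$ that maps onto $G$ with kernel $B$. These groups are wreath-like products in the sense of I. Chifan, A. Ioana, D. Osin and B. Sun \cite{CIOS23}. A {\it lift} of $g\in G$ is a preimage in $E$. A {\it lift} of a subgroup $H$ is a homomorphism $H\to E$ taking each element to one of its lifts. Two lifts of $g$ agree over a cofinite set. Conversely, any $w\in W$ with $\bar w=g$ that agrees with a lift of $g$ over a cofinite set is a lift of $g$.

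\begin{lemma}\label{Lift}
1) If $G$ is finitely presented and lifts to each of its wreath-like extensions, then $G$ is simply connected at infinity.

2) If $H\leq G$ is finitely presented and simply connected at infinity, then $H$ lifts to each wreath-like extension of $G$.
\end{lemma}
\begin{proof}
In this proof the edges of a Cayley complex $Y$ go from $i$ to $si$. For a finite set $C$ of vertices, $Y_C$ is the largest subcomplex of $Y$ that misses $C$.

1) Let $Y$ be the Cayley 2-complex of $G$. Given $C$, take a covering of $Y_C$ with simply connected components and countably infinite fibers, and identify the fiber over a vertex $i$ with $\{i\}\times\Phi$. Transport along the edges labeled $s$ is defined over a cofinite set. Complete it to $\tilde s\in W$. Each relator, evaluated on the $\tilde s$, lies in $B$. Hence $B$ and the $\tilde s$ generate a wreath-like extension. Let $\varphi$ be a lift of $G$. There is a finite $D\supset C$ such that transport along each edge of $Y_D$ is given by the corresponding $\varphi(s)$. An edge loop in $Y_D$ spells the identity of $G$, so it lifts to closed paths in the covering. Therefore it contracts in $Y_C$.

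2) Let $Y$ be a disjoint union of Cayley 2-complexes of $H$, one on each coset $Hi$. Lifts $\tilde s$ of the generators of $H$ define a covering of the 1-skeleton of $Y$ with fiber $\Phi$. It is trivial around all but finitely many 2-cells, so it extends over $Y_C$ for some finite $C$. By hypothesis it is trivial over $Y_D$ for some finite $D$. Extend a trivialization arbitrarily over the vertices in $D$, and let $\varphi(s)$ be transport for the resulting product covering. Then $\varphi(s)=\tilde s$ over a cofinite set, and the $\varphi(s)$ satisfy the relators of $H$.
\end{proof}

\section{Principal Lemmas}\label{PL}
In this section $G$ has a finite symmetric generating set $S$, and $E$ is a wreath-like extension of $G$. A subset of $G$ is {\it $\alpha$-finite} if it lies in $HF$ for some $H$ in the class $\alpha$ and some finite set $F$. This does not depend on the choice of $H$. If a coset $Jg$ of a subgroup $J$ is $\alpha$-finite, then $J\cap H$ has finite index in $J$.

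\begin{lemma}\label{Rigid}
Let $\varphi$ and $\psi$ be lifts of an infinite subgroup $H$.

1) No non-trivial element of $B$ centralizes $\varphi(H)$.

2) If $H$ is finitely generated and one-ended, then $\varphi$ and $\psi$ are $B$-conjugate.
\end{lemma}
\begin{proof}
1) The set of points over which such an element is non-trivial is finite and $H$-invariant, hence empty.

2) View each coset $Hi$ as a Cayley graph of $H$. The transports given by $\varphi$ and $\psi$ differ along only finitely many edges in all. In each coset, choose $i$ in the infinite component of the complement of these edges. Define $b(\varphi(h)(i,\omega))=\psi(h)(i,\omega)$ for $h\in H$ and $\omega\in\Phi$. Then $b$ conjugates $\varphi$ to $\psi$. It is the identity over the infinite components, whose union is cofinite in $G$.
\end{proof}

A {\it virtual lift} of a class $\alpha$ is a lift of a member of $\alpha$, where two are identified if they agree on a subgroup of finite index. The group $B$ acts on virtual lifts by conjugation, freely by Lemma \ref{Rigid}. Let $L(\alpha)$ be the set of orbits. There are restriction maps $L(\beta)\to L(\alpha)$ for $\alpha\leq\beta$, and conjugation by a lift of $g$ gives a bijection $g:L(\alpha)\to L(g\alpha)$. If the groups in $\alpha$ are finitely generated and one-ended, then $L(\alpha)$ has at most one element.

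\begin{lemma}\label{Glue}
Let $a$ be an equivariant order preserving map from a simply connected $G$-poset $P$ to the classes of $G$. Suppose elements $\lambda(x)\in L(a(x))$ are chosen equivariantly and compatibly with restriction. Then $G$ lifts to $E$.
\end{lemma}
\begin{proof}
Let $\tilde P$ be the set of pairs $(x,\varphi)$ with $\varphi\in\lambda(x)$, ordered by the order of $P$ and restriction. For $x\leq y$, restriction $\lambda(y)\to\lambda(x)$ is a map of free transitive $B$-sets, hence a bijection. So $\tilde P\to P$ is a covering. As $P$ is simply connected, $B$ permutes the components of $\tilde P$ simply transitively. The group $E$ acts on $\tilde P$, and the stabilizer of a component is a complement to $B$.
\end{proof}

Now let $c$ be the class of an infinite cyclic group. Let $\varphi$ and $\psi$ be virtual lifts of $c$, both defined on $\langle t\rangle\in c$. We say that they have the same {\it value at} $i\in G$ if
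$$\varphi(t^{m+n})=\psi(t^{m+n})\ \hbox{ over } t^{-n}i\ \hbox{ for all large } m,n.$$
Since $\varphi(t)=\psi(t)$ over a cofinite set, it is enough to test one sufficiently large pair $m,n$. So the condition is unchanged if $t$ is replaced by a non-zero power, and it is an equivalence relation. Write $\varphi[i]$ for the equivalence class, and $L_i(c)$ for the set of these values.

Conjugation by $B$ does not change values, so $\ell[i]$ is defined for $\ell\in L(c)$. Each $g\in G$ induces bijections $L_i(c)\to L_{gi}(gc)$, and $(g\ell)[gi]=g\cdot\ell[i]$. A lift $\tilde t$ of $t$ determines an element of $L(c)$ fixed by $t$, which we also call $\tilde t$.

\begin{lemma}\label{Line}
Let $\langle t\rangle\in c$, let $\tilde t$ and $\tilde t'$ be lifts of $t$, and let $i\in G$.

1) If $\tilde t[i]=\tilde t'[i]$, then $b\tilde tb^{-1}=\tilde t'$ over $\langle t\rangle i$ for some $b\in B$ that is the identity over all other cosets.

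2) Two elements of $L(c)$ have the same values off a $c$-finite set. If all their values agree, they are equal.

3) By changing $\tilde t$ over $i$ alone, $\tilde t[i]$ can be made any element of $L_i(c)$. The values on other cosets of $\langle t\rangle$ are unaffected.
\end{lemma}
\begin{proof}
1) Over $t^mi$ put $b=(\tilde t')^{m+n}\tilde t^{-(m+n)}$, which is independent of $n$ for large $n$. Then $b\tilde t=\tilde t'b$ over $\langle t\rangle i$. For $m\ll0$, $b$ is the identity over $t^mi$ because the two lifts agree there. For $m\gg0$ it is the identity by hypothesis.

2) Represent both elements by lifts of one $t$. These agree over all but finitely many cosets. Apply 1) to the remaining ones.

3) Let $\psi$ be a lift of $\langle t^k\rangle$ with $k>0$. Choose a positive multiple $N$ of $k$ such that $\psi(t^k)=\tilde t^k$ over $t^ji$ for $|j|\geq N$. Change $\tilde t$ over $i$ so that $\tilde t^{2N}=\psi(t^{2N})$ over $t^{-N}i$. Then $\tilde t[i]=\psi[i]$.
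\end{proof}

Next let $A=\langle t,u\rangle\cong\Z^2$ have class $\alpha$, and let $c$ be the class of $\langle t\rangle$. Call $i\in G$ {\it regular} if $t$ and $u$ have lifts that commute over $Ai$. Let $\Sigma(\alpha)$ be the set of points that are not regular. The notation is justified by part 3) below.

\begin{lemma}\label{Plane}
1) For $\ell\in L(c)$ and $i\in G$, the sequence $(u^k\ell)[i]$ is eventually constant as $k\to+\infty$ and as $k\to-\infty$. Its limits $\beta^+[i]$ and $\beta^-[i]$ do not depend on $\ell$.

2) The point $i$ is regular if and only if $\beta^+[i]=\beta^-[i]$. Denote this common value by $\lambda_{\alpha,c}[i]$.

3) The set $\Sigma(\alpha)$ depends only on $\alpha$, and $\lambda_{\alpha,c}$ depends only on $\alpha$ and $c$.

4) The set $\Sigma(\alpha)$ is $\alpha$-finite. If it is empty, then $L(\alpha)\neq\emptyset$.

5) For $\ell\in L(c)$, we have $\lambda_{\alpha,c}[i]=\ell[i]$ for all regular $i$ off a $c$-finite set.
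\end{lemma}
\begin{proof}
1) We have $(u^k\ell)[i]=u^k\cdot\ell[u^{-k}i]$, and $\langle u\rangle i$ has finite intersection with each $c$-finite set. By Lemma \ref{Line}, for any $\ell'\in L(c)$ we get $(u^k\ell)[i]=(u^k\ell')[i]$ for large $|k|$. Taking $\ell'=u\ell$ gives eventual constancy.

2) If $\tilde t$ and $\tilde u$ commute over $Ai$, then $(u^k\tilde t)[i]=\tilde t[i]$ for all $k$, so
\begin{equation}\label{val}
\beta^+[i]=\beta^-[i]=\tilde t[i].
\end{equation}
Conversely, suppose both limits equal $\beta$, and take any lifts $\tilde t$ and $\tilde u$. Then $\tilde t[u^ki]=u^k\cdot\beta$ for all but finitely many $k$. By Lemma \ref{Line} we may change $\tilde t$ so that this holds for all $k$. Now $\tilde u\tilde t\tilde u^{-1}$ and $\tilde t$ have the same value at every $u^ki$, and they agree over all but finitely many cosets of $\langle t\rangle$. By Lemma \ref{Line}, some $b\in B$ conjugates the first to the second over $Ai$. So $b\tilde u$ commutes with $\tilde t$ over $Ai$.

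3) By 1) and 2), regularity and the limits are unchanged when $t$ and $u$ are replaced by positive powers. If $\langle t',u'\rangle\cong\Z^2$ is another member of $\alpha$, we may therefore assume $t',u'\in A$. Lifts $\tilde t,\tilde u$ that commute over $Ai$ then give, as words, lifts of $t',u'$ that commute over $Ai$. By symmetry the two notions of regularity coincide. If $\langle t'\rangle\in c$, the lift of $t'$ is a power of $\tilde t$, so the values coincide by (\ref{val}).

4) Any lifts $\tilde t,\tilde u$ have commutator in $B$, so they commute over all but finitely many cosets of $A$. If these cosets consist of regular points, replace $\tilde t,\tilde u$ over each of them by lifts that commute there. This changes them over a finite set and produces a lift of $A$.

5) We may assume $\ell=\tilde t$. Choose $\tilde u$. By (\ref{val}), equality holds on the cosets of $A$ over which $\tilde t$ and $\tilde u$ commute. On each of the finitely many other regular cosets, $\lambda_{\alpha,c}$ is given by the values of another lift of $t$. Apply Lemma \ref{Line}.
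\end{proof}

For a function $f$ on $G$, let $\partial f$ be the set of $g$ with $f(g)\neq f(gs)$ for some $s\in S$.

\begin{lemma}\label{NoSep}
Suppose $G$ is one-ended and $e(G,J)\leq 1$ for every infinite cyclic $J\leq G$. If $\partial f$ is $c$-finite, then $f$ is constant off a $c$-finite set.
\end{lemma}
\begin{proof}
Choose a non-empty set $N=\langle t\rangle F\supset\partial f$, with $\langle t\rangle\in c$ and $F$ finite. Delete $N$ from the Cayley graph with edges $(g,gs)$. The function $f$ is constant on each remaining component. Each component is adjacent to $N$, so they form finitely many $\langle t\rangle$-orbits. It is therefore enough to show that at most one of them is not $c$-finite.

Suppose $C$ and $C'$ are two such components, and let $J$ be the stabilizer of $C$ in $\langle t\rangle$. If a power of $t$ carries one edge from $C$ to $N$ to another, it lies in $J$. So these edges form finitely many $J$-orbits. Both $C$ and $C'$ have infinite image modulo $J$, whence $e(G,J)\geq 2$. This is impossible whether $J$ is trivial or infinite.
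\end{proof}

\section{Outline of the Proof of the Main Theorem}\label{Out}
Assume (c) and fix a wreath-like extension $E$. By Lemmas \ref{Lift} and \ref{Glue}, we want compatible elements of the sets $L(a(x))$. There are two difficulties. Over a two-ended class there are many choices, and different neighbors may demand different ones. Over a class of $\Z^2$ there may be no choice at all.

Cutting $P$ along its two-ended part gives a tree, since $P$ is simply connected. If two neighbors of a vertex of this tree demand different values, then an infinite cyclic subgroup coarsely separates $G$. The Annulus Theorem rules this out. For the second difficulty we show that only finitely many vertices of the tree are obstructed at the point $1\in G$, and we consider an outermost one. It determines a subset of $G$ whose boundary runs along a half plane. The symmetric difference of this set and a translate has its boundary along a line, which again contradicts the Annulus Theorem.

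\section{Proof of the Main Theorem}\label{PMT}
We first prove Theorem \ref{Poset}, beginning with the number of ends.

\begin{lemma}\label{Ends}
The group $G$ has one or two ends.
\end{lemma}
\begin{proof}
The group is infinite. If it has more than one end, then by Stallings' theorem it acts on a tree with finite edge stabilizers and no fixed point. An infinite subgroup fixes at most one vertex, commensurable subgroups fix the same vertices, and a finitely generated one-ended subgroup does fix a vertex. If some $a(x)$ is one-ended, the connectivity of $P$ shows that all $a(x)$ fix the same vertex, which is then fixed by $G$. So every $a(x)$ is two-ended, and $a$ is constant, with value the class of some $\langle t\rangle$. Then $G$ commensurates $\langle t\rangle$, and $t$ fixes no vertex. Hence $G$ preserves the axis of $t$ and is two-ended.
\end{proof}

Two-ended groups satisfy (a), (b) and (c), so assume $G$ is one-ended. Theorem \ref{Hur} gives (a) $\Rightarrow$ (b). Theorem \ref{MSh} gives (b) $\Rightarrow$ (c), as $H^2(G,\Z G)=\Z$ when $G$ is virtually $\Z^2$.

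From now on assume (c). If $G$ were virtually a hyperbolic surface group, all its tame subgroups would be two-ended. Then $a$ would be constant and $G$ would commensurate an infinite cyclic subgroup, which such a group does not. So by Theorem \ref{Ann}, Lemma \ref{NoSep} applies to $G$. Fix a wreath-like extension $E$. By Lemma \ref{Lift} it suffices to lift $G$ to $E$.

Let $P_1$ be the set of $x\in P$ with $a(x)$ two-ended, and let $P_2=P-P_1$. No element of $P_2$ lies below an element of $P_1$. Define a bipartite graph $\T$ whose vertices are the components $Z$ of $P_1$ and the components $U$ of $P_2$. Its edges are the components of the poset
$$\{(x,y)\in P_1\times P_2: x<y\}$$
with the product order. There is a natural map from the order complex of $P$ onto $\T$. The preimages of vertices are connected and every edge of $\T$ is the image of an edge, so this map is onto on fundamental groups. Hence $\T$ is a $G$-tree.

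On a component $Z$ of $P_1$ the map $a$ has a constant value $c_Z$. Call $U$ {\it good} if $L(a(y))$ is non-empty, and hence a single point, for every $y\in U$. Otherwise call $U$ {\it bad}.

Suppose $y\in P_2$ and $L(a(y))=\emptyset$. By Lemma \ref{Lift}, $a(y)$ is a class of $\Z^2$ and lies strictly below no tame class. It also lies strictly above no one-ended class. So on a bad $U$ the map $a$ has a constant value $\alpha$, which is a class of $\Z^2$, and $\Sigma(\alpha)\neq\emptyset$ by Lemma \ref{Plane}.

For each edge $(Z,U)$ we define a set $\Sigma_U\subset G$ and values $\lambda_{Z,U}[i]\in L_i(c_Z)$ for $i\notin\Sigma_U$. If $U$ is bad, put $\Sigma_U=\Sigma(\alpha)$ and $\lambda_{Z,U}=\lambda_{\alpha,c_Z}$. If $U$ is good, put $\Sigma_U=\emptyset$, and let $\lambda_{Z,U}\in L(c_Z)$ be the restriction of the element of $L(a(y))$, for any pair $(x,y)$ in the edge. This is independent of the pair because the edge is connected. These definitions are equivariant, and Lemmas \ref{Line} and \ref{Plane} give:

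\medskip
\noindent $(\dagger)$ {\it For each $\ell\in L(c_Z)$, we have $\lambda_{Z,U}[i]=\ell[i]$ for all $i\notin\Sigma_U$ off a $c_Z$-finite set.}

\begin{lemma}\label{Sub}
Let $\T_0$ be a $G$-invariant subtree with no bad vertex. Suppose elements $\lambda_Z\in L(c_Z)$ are chosen equivariantly for $Z\in\T_0$, with $\lambda_Z=\lambda_{Z,U}$ for each edge of $\T_0$. Then $G$ lifts to $E$.
\end{lemma}
\begin{proof}
Enlarge $\T_0$ by each $Z\notin \T_0$ adjacent to some $U\in\T_0$. This $U$ is unique, and we put $\lambda_Z=\lambda_{Z,U}$. Now the vertex of $\T_0$ nearest to any vertex outside it is a component $Z$ of $P_1$. On that outside vertex, redefine $a$ to be $c_Z$ and put $\lambda(x)=\lambda_Z$. For $x\in Z\in\T_0$ put $\lambda(x)=\lambda_Z$. For $y\in U\in\T_0$ let $\lambda(y)$ be the element of $L(a(y))$. Comparable elements of $P$ lie in equal or adjacent vertices of $\T$. So the new map $a$ is order preserving, the $\lambda(x)$ are compatible, and Lemma \ref{Glue} applies.
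\end{proof}

\begin{lemma}\label{Fixed}
If $G$ fixes a vertex of $\T$, then $G$ lifts to $E$.
\end{lemma}
\begin{proof}
If the vertex is good, apply Lemma \ref{Sub}. If it is bad, then $\Sigma(\alpha)$ is non-empty, $G$-invariant and $\alpha$-finite. This makes $G$ virtually $\Z^2$, contrary to (c).

Suppose $G$ fixes $Z$, and hence $c=c_Z$. Then the inverse of a $c$-finite set is $c$-finite. Choose $\langle t\rangle\in c$, let $\ell=\tilde t$, and put $f(g)=(g\ell)[1]$. We have $f(g)\neq f(gs)$ exactly when $\ell[g^{-1}]\neq(s\ell)[g^{-1}]$, so $\partial f$ is $c$-finite. By Lemma \ref{NoSep}, $f$ has a constant value $\beta$ off a $c$-finite set. Equivalently, $\ell[i]=i\cdot\beta$ off finitely many cosets of $\langle t\rangle$. Use Lemma \ref{Line} to correct $\tilde t$ at one point of each of these cosets. As $t$ fixes $\tilde t$, we then have $\tilde t[i]=i\cdot\beta$ for all $i$. So $\tilde t\in L(c)$ is fixed by $G$, and Lemma \ref{Sub} applies with $\T_0=\{Z\}$.
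\end{proof}

Now assume $G$ fixes no vertex, and let $\T_0$ be the minimal invariant subtree. It has finitely many orbits of edges and no vertex of valence one. Since $G$ is one-ended and satisfies (c), no edge stabilizer $G_e$ of $\T_0$ is finite or two-ended. All vertices below belong to $\T_0$.

Fix a base vertex $o$ that is a component of $P_2$. For an edge $e=(Z,U)$, let the {\it shadow} $\Sh(Z,U)$ be the set of $g\in G$ such that the geodesic from $Z$ to $go$ begins with $e$. For fixed $Z$ the shadows partition $G$. Each is non-empty by minimality, and is invariant under left multiplication by $G_e$. Therefore:

\medskip
\noindent $(\dagger\dagger)$ {\it No shadow $\Sh(Z,U)$ is $c_Z$-finite.}
\medskip

For each neighbor $U$ of $Z$ with $1\notin\Sigma_U$, define $f_Z(g)=\lambda_{Z,U}[1]$ on $\Sh(Z,U)$.

\begin{lemma}\label{Bdry}
The set of $g$ such that $f_Z(g)$ and $f_Z(gs)$ are defined and different, for some $s\in S$, is $c_Z$-finite.
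\end{lemma}
\begin{proof}
Say $g\in\Sh(Z,U)$ and $gs\in\Sh(Z,U')$, so that $U\neq U'$. The path $(U,Z,U')$ lies on the geodesic from $go$ to $gso$. Hence its translate $(U_1,Z_1,U_1')$ by $g^{-1}$ is one of finitely many paths. By equivariance, $\lambda_{Z_1,U_1}[g^{-1}]$ and $\lambda_{Z_1,U_1'}[g^{-1}]$ are defined and different. By $(\dagger)$, $g$ lies in one of finitely many cosets $h\langle t_1\rangle$, where $\langle t_1\rangle\in c_{Z_1}$. As $gZ_1=Z$, the group $h\langle t_1\rangle h^{-1}$ belongs to $c_Z$. So $h\langle t_1\rangle$ is $c_Z$-finite.
\end{proof}

\begin{lemma}\label{NoBad}
The tree $\T_0$ has no bad vertex.
\end{lemma}
\begin{proof}
Let $U$ be bad, with class $\alpha$. Its stabilizer $G_U$ preserves the non-empty $\alpha$-finite set $\Sigma_U$, so $G_U$ is virtually a subgroup of a member of $\alpha$. For each edge $e$ at $U$, the subgroup $G_e$ of $G_U$ is neither finite nor two-ended. Hence $G_e$ and $G_U$ both belong to $\alpha$. In particular $\Sigma_U\subset G_UF$ with $F$ finite. If $1\in\Sigma_{gU}$, then $g^{-1}\in G_UF$, and so $gU\in F^{-1}U$. Thus
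$$\mathcal S=\{U\in\T_0:1\in\Sigma_U\}$$
is finite. If there is a bad vertex, one of its translates lies in $\mathcal S$.

Suppose this is so. Choose $U_0\in\mathcal S$ as far as possible from $o$, and a neighbor $Z$ of $U_0$ that is farther from $o$. No other neighbor of $Z$ lies in $\mathcal S$, so $f=f_Z$ is defined on $\Omega=G-\Sh(Z,U_0)$. Put $c=c_Z$ and $e=(Z,U_0)$. Choose $A=\langle t,u\rangle\cong\Z^2$ of finite index in $G_e$, with $\langle t\rangle\in c$. Then $A$ preserves $\Omega$. Since $1\in\Sigma_{U_0}$, the limits $\beta^\pm=\beta^\pm[1]$ of Lemma \ref{Plane} are different.

Let $\ell=\tilde t$, and let $U\neq U_0$ be a neighbor of $Z$. A $c$-finite set meets only finitely many cosets $\langle t\rangle u^{-k}$. So by $(\dagger)$, for large $|k|$ and all $j$,
\begin{equation}\label{far}
\lambda_{Z,t^ju^kU}[1]=t^ju^k\cdot\lambda_{Z,U}[t^{-j}u^{-k}]=t^ju^k\cdot\ell[t^{-j}u^{-k}]=(u^k\ell)[1]=\beta^{\pm},
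\end{equation}
where $\pm$ is the sign of $k$.

Let $D=\{g\in\Omega:f(g)=\beta^+\}$, and let $\chi$ be the characteristic function of the symmetric difference of $D$ and $uD$. We claim that $\partial\chi$ is $c$-finite. Consider an edge $(g,gs)$ along which $\chi$ changes. At least one endpoint lies in $\Omega$.

If both do, then $f$ changes along $(g,gs)$ or along $(u^{-1}g,u^{-1}gs)$. By Lemma \ref{Bdry}, and since $u$ commutes with $t$, these $g$ form a $c$-finite set.

Otherwise, say $g\in\Omega$ and $gs\notin\Omega$, so that $\chi(g)=1$. Then $g^{-1}e$ lies on the geodesic from $o$ to $so$. Hence $g$ lies in one of finitely many cosets $Ah$ with $h\in\Omega$. By (\ref{far}), $f(t^ju^kh)=f(t^ju^{k-1}h)$ for large $|k|$ and all $j$, and then $\chi(t^ju^kh)=0$. So these $g$, and their neighbors, also form a $c$-finite set. This proves the claim.

The function $\chi$ is $0$ on $\Sh(Z,U_0)$. The vertex $Z$ has a neighbor $U\neq U_0$. By (\ref{far}) there is $k$ such that exactly one of $\lambda_{Z,u^kU}[1]$ and $\lambda_{Z,u^{k-1}U}[1]$ equals $\beta^+$. Then $\chi$ is $1$ on $\Sh(Z,u^kU)$. In view of $(\dagger\dagger)$, this contradicts Lemma \ref{NoSep}.
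\end{proof}

Each $f_Z$ is now defined on all of $G$. By Lemmas \ref{Bdry} and \ref{NoSep} it is constant off a $c_Z$-finite set, so by $(\dagger\dagger)$ it is constant. That is, $\lambda_{Z,U}[1]$ does not depend on $U$. Applying this to $i^{-1}Z$ shows that $\lambda_{Z,U}[i]$ does not depend on $U$, for any $i\in G$. By Lemma \ref{Line}, all $\lambda_{Z,U}$ equal a single element $\lambda_Z\in L(c_Z)$, which depends equivariantly on $Z$. Lemma \ref{Sub} lifts $G$ to $E$, and Theorem \ref{Poset} is proved.

To deduce Theorem \ref{Main}, let $P$ be the cell poset of the Cayley 2-complex of $\langle S:R\rangle$. It is simply connected by Lemma \ref{Cell}. Assign to a cell $\sigma$ the intersection of the groups $gAg^{-1}$, as $g$ ranges over the vertices of its carrier. This assignment is equivariant and order preserving. The groups are infinite by $(\ast)$, since every cell lies in the carrier of a 2-cell. They are virtually polycyclic and hence tame, so Theorem \ref{Poset} applies.

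\section{Higher Connectivity at Infinity}\label{HC}
We prove Theorem \ref{Higher} by checking the two conditions of Theorem \ref{Hur}. We may assume $\dim X\leq n+1$.

Suppose first that $n\geq 1$, and let $E$ be a wreath-like extension of $G$. By Lemmas \ref{Lift} and \ref{Rigid}, $L(a(\sigma))$ is a single point when $\sigma$ is a vertex, and has at most one point when $\sigma$ is an edge. So the two ends of an edge determine the same element over that edge. The 1-skeleton of the carrier of a 2-cell $\tau$ is connected, so all its cells determine the same element of $L(a(\tau))$. These elements are equivariant and compatible. Lemmas \ref{Cell} and \ref{Glue}, applied to the 2-skeleton of $X$, lift $G$ to $E$. Thus $G$ is simply connected at infinity.

Next let $M=\Z G\otimes V$, and let $I$ be an injective resolution of $M$ over $\Z G$. For a class $\alpha$, let $I^\alpha$ be the directed union of the fixed subcomplexes $I^H$ with $H\in\alpha$. Its cohomology is the direct limit of the groups $H^*(H,M)$. As an $H$-module, $M$ has the form $\Z H\otimes V'$. So (ii) and Theorem \ref{Hur} give
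\begin{equation}\label{van}
H^q(I^{a(\sigma)})=0\ \hbox{ for } q+\dim\sigma\leq n+1.
\end{equation}
Let $\mathcal C$ be the total complex of cellular cochains on $X$ with values in $I$, with the diagonal action of $G$. Let $\mathcal D\subset \mathcal C$ consist of the cochains whose value on each cell $\sigma$ lies in $I^{a(\sigma)}$. It is a subcomplex by (i), and it is $G$-invariant. Filtering by the dimension of cells and using (\ref{van}), we get $H^j(\mathcal D)=0$ for $j\leq n+1$. Hence the hypercohomology $\mathbb H^j(G,\mathcal D)$ vanishes for $j\leq n+1$.

Let $\iota:I\to\mathcal C$ be the inclusion of the constant 0-cochains. Its mapping cone has cohomology $\tilde H^*(X;M)$, which vanishes in degrees $\leq n$. Therefore
$$\iota_*:H^j(G,M)=\mathbb H^j(G,I)\to\mathbb H^j(G,\mathcal C)$$
is injective for $j\leq n+1$. On the other hand, each element of $H^j(G,M)$ is represented by a cocycle $z\in I^G$, and $\iota(z)$ is an invariant cocycle of $\mathcal D$. So the image of $\iota_*$ comes from $\mathbb H^j(G,\mathcal D)$. It follows that $H^j(G,M)=0$ for $j\leq n+1$, and Theorem \ref{Higher} is proved.

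For Corollary \ref{Ranks}, let $X$ be the universal cover of $K$. Given a cell $\sigma$, let $T_\sigma$ be the set of elements of $T$ that commute with all edges in the carrier of its image in $K$. Let $a(\sigma)$ be the class of $g\langle T_\sigma\rangle g^{-1}$, where $g$ is a vertex of the carrier of $\sigma$. This does not depend on $g$, as the carrier is connected. Conditions (i) and (ii) hold, so $G$ is $n$-connected at infinity. The last assertion of the corollary is shown by the following groups.

\begin{example}\label{Sharp}\rm
For $0\leq p\leq n+1$ let
$$G=\Z^{n+1-p}\times(\Z^2\ast\Z)^p.$$
Let $K$ be the product of a torus and $p$ copies of $(S^1\times S^1)\vee S^1$. Let $T$ be the union of the standard bases of $\Z^{n+1-p}$ and of the $p$ copies of $\Z^2$. If a cell of dimension $d$ involves $j$ of the $p$ wedged circles, then $d\geq j$, and its edges commute with $n+1+p-2j$ elements of $T$. This number is at least $n+2-d$, except for the single cell with $d=j=p$, where it is $n+1-p$. The first non-zero cohomology group of $\Z^2\ast\Z$ with group ring coefficients is free abelian and lies in degree one. The K\"unneth formula gives $H^{n+1}(G,\Z G)\neq0$, so $G$ is not $n$-connected at infinity.

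When $n=1$ and $p=2$ we have $G=(\Z^2\ast\Z)^2$, and all relators but one satisfy (1). This group satisfies (c). Indeed, it is generated by $\langle T\rangle\cong\Z^4$ and two copies of $\Z^3$, each meeting $\langle T\rangle$ in $\Z^2$. In a tree with two-ended edge stabilizers, these three subgroups must fix the same vertex. So Theorem \ref{Main} fails if one relator is exempted from $(\ast)$.
\end{example}

\section{Handlebody, Steinberg and Homeomorphism Groups}\label{AP}
We prove the three parts of Corollary \ref{Apps} in turn.

\medskip
1) The handlebody group $G$ has type $F_\infty$ and acts on the disc complex, which is contractible \cite{McC91}. Assign to each simplex the infinite free abelian group generated by the twists about its discs. Then Theorem \ref{Poset} applies. By D. Petersen and R. Wade [Theorem A, \cite{PW}], $G$ is a virtual duality group of dimension $d=4g-5\geq3$. Hence $H^q(G,\Z G\otimes V)=0$ for $q\neq d$, while $H^d(G,\Z G)\neq0$. Thus (b) holds, $G$ is simply connected at infinity, and Theorem \ref{Hur} gives both assertions. The same argument works for the mapping class group of a closed surface of genus $\geq2$, using the curve complex and J. Harer's results \cite{Har86}.

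\medskip
2) The group $G=St_n(\mathcal R)$ is finitely presented \cite{KM99}. It is infinite and has property (T) \cite{EJ10}, so it satisfies (c). Let $\mathcal Q$ be the poset of ordered partitions of $\{1,\ldots,n\}$ into at least two blocks, with $\pi\leq\pi'$ if $\pi$ refines $\pi'$. It is an $(n-2)$-sphere, and so is simply connected.

Let $U_\pi$ be generated by the $x_{ij}(r)$ with $i$ in an earlier block of $\pi$ than $j$. For fixed $i\neq j$, the partitions placing $i$ before $j$ form a connected subposet. Each Steinberg relation involves only generators from a single $U_\pi$. Hence $G$ is the direct limit of the groups $U_\pi$. By [Proposition II.12.20, \cite{BH99}], the poset $P$ of pairs $(\pi,gU_\pi)$ is then simply connected, where $(\pi,gU_\pi)\leq(\pi',gU_{\pi'})$ for $\pi\leq\pi'$.

Let $Z_\pi$ be generated by the $x_{ij}(1)$ with $i$ in the first block and $j$ in the last. It is a finitely generated central subgroup of $U_\pi$, and it is infinite because $\mathcal R$ has characteristic zero. Also $Z_\pi\leq Z_{\pi'}$ for $\pi\leq\pi'$. Apply Theorem \ref{Poset}, with $a(\pi,gU_\pi)$ the class of $gZ_\pi g^{-1}$.

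\medskip
3) Let $X$ be the universal cover of a $K(G,1)$ with one vertex and finite $(n+1)$-skeleton. There is a finite set $F\subset G$ such that, for each cell $\sigma$ of dimension $\leq n+1$, the finite set
$$N(\sigma)=\{g\in G: gF \hbox{ contains all vertices of the carrier of }\sigma\}$$
is non-empty. If $g,h\in N(\sigma)$, then $h^{-1}g\in FF^{-1}$.

By shrinking finitely many times, choose a non-empty open set $O$ such that each $\gamma\in FF^{-1}$ either fixes $O$ pointwise or has $\gamma O\cap O=\emptyset$. The space has no isolated points, so $O$ contains $n+2$ disjoint non-empty open sets. Hence $O$ supports a subgroup $A\cong\Z^{n+2}$. Any two of the groups $gAg^{-1}$ with $g\in N(\sigma)$ are equal or have disjoint supports. They therefore generate a finitely generated abelian group of rank $\geq n+2$. Let $a(\sigma)$ be its class. Since $N(\tau)\subset N(\sigma)$ when $\sigma$ lies in the carrier of $\tau$, Theorem \ref{Higher} applies.

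\end{document}
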